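\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mcl}{\mathcal L}
\newcommand{\mcz}{\mathcal Z}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}

\title[Ulam's method for maps with holes: a short proof]{A short proof that Ulam's method converges for Lasota-Yorke maps with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ulam's method replaces the transfer operator of a dynamical system by a finite matrix of transition probabilities. For Lasota-Yorke maps with holes, Bose, Froyland, Gonz\'alez-Tokman and Murray proved that the leading eigenvalue and eigenvectors of this matrix converge to the escape rate, the conditionally invariant density and the quasi-conformal measure. We give an elementary proof of their theorem that uses no spectral perturbation theory. Positivity bounds the leading eigenvalue from below, and the rest follows from the classical Lasota-Yorke inequality and Helly's theorem. The proof also gives a better exponent in the error bound for the escape rate.
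\end{abstract}

\maketitle

\section{Introduction}

A map $\hat T:I\to I$ becomes an \emph{open dynamical system} when a hole $H_0\subsetneq I$ is chosen and each orbit is stopped on its first visit to $H_0$. Mass then leaks out of $X_0=I\setminus H_0$. The role of an invariant density passes to a \emph{conditionally invariant} density $h$ \cite{PY}, which keeps its shape under the dynamics while shrinking by a constant factor $\rho$, called the \emph{escape rate}. Dual to $h$ is the \emph{quasi-conformal measure} $\mu$, which lives on the orbits that survive forever. For piecewise expanding interval maps, Liverani and Maume-Deschamps \cite{LM} constructed $\rho$, $h$ and $\mu$ under conditions that permit large holes.

To compute these objects by Ulam's method \cite{Ulam}, one cuts $I$ into short intervals $I_1,\dots,I_k$ and forms the matrix
\begin{equation}\label{eq:P}
(P_k)_{ij}=\frac{m(I_i\cap X_0\cap\hat T^{-1}I_j)}{m(I_j)},
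\end{equation}
where $m$ is Lebesgue measure. Bose, Froyland, Gonz\'alez-Tokman and Murray \cite[Theorem~3.2]{BFGM} showed that the leading eigenvalue $\rho_k$ of $P_k$ is eventually simple and tends to $\rho$ at a H\"older rate, and that its left and right eigenvectors approximate $h$ and $\mu$. The purpose of this paper is to give a simpler proof of that result, stated below as Theorem~\ref{thm:main}.

For closed systems, convergence was proved by Li \cite{Li}. The inequality of Lasota and Yorke \cite{LY} bounds the variation of the approximate densities, Helly's theorem provides limit points, and each limit point is invariant. Ulam-type schemes were later applied to escape rates by Bahsoun \cite{Bahsoun} and to topological pressure by Terhesiu and Froyland \cite{TF}. Galatolo, Nisoli and Saussol \cite{GNS} obtained computable one-sided bounds on escape rates by elementary means. The only proof of Theorem~\ref{thm:main} known to us is the original one, which has three stages. A Lasota-Yorke inequality relative to $\mu$ is derived by sorting intervals into good and bad ones. A comparison of $\mu$ with $m$ converts it into an inequality relative to $m$. Finally, the spectral stability theorem of Keller and Liverani \cite{KL99} is used to control the spectral projectors of the discretized operators.

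None of these stages is needed. The classical Lasota-Yorke inequality already has a good enough constant, if the endpoints of the hole are treated as branch points. What stands in the way of Li's argument is that $\rho_k$ might be too small for this inequality to bound the eigenvectors. We rule this out by applying his argument to a different function. If $\rho_k<\beta<\rho$, the discretized operator $\mcl_k$ has a non-negative solution of $\beta f=\mcl_kf+c$, with $c$ a positive constant. Constants have no variation, so one can pass to a limit, and integrating the limit equation against $\mu$ leads to a contradiction when $\beta$ is near $\rho$. Once $\rho_k$ is bounded below, one estimate for the approximate quasi-conformal measures gives their convergence, the error bound, and the absence of Jordan blocks.

Like \cite{BFGM}, we take the limit objects from the existence theorem of \cite{LM}, which says nothing about discretization. Beyond that, we use Helly's theorem and the Perron-Frobenius theorem for non-negative matrices. The individual devices are known. Besides Li's argument, they are the positivity of the resolvent, familiar from Perron-Frobenius theory \cite{BP}; the choice of the number of iterates in Lemma~\ref{lem:holder}, which follows \cite{Keller,KL99}; and the pairing of a perturbed eigenmeasure with an unperturbed eigenfunction, as in \cite{KL09}. The argument for the inclusion of supports is a shortened form of the one in \cite{BFGM}.

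Section~\ref{S:setup} describes the maps and holes, and Section~\ref{S:results} the Ulam scheme and the main theorem. Two examples follow in Section~\ref{S:ex}. Section~\ref{S:pfs} contains the proofs; the convergence proof occupies \S\ref{S:aux} and \S\ref{S:main}.

\section{Lasota-Yorke maps with holes}\label{S:setup}

\begin{defn}
A map $\hat T$ of $I=[0,1]$ is a \emph{Lasota-Yorke map} if there is a finite partition $\mcz$ of $I$ into intervals, the \emph{branches}, such that $\hat T$ is monotone on each branch and has a $C^1$ extension to its closure, and if $\hat g=1/|D\hat T|$ has bounded variation and $\sup\hat g<1$. A \emph{hole} is a finite union $H_0\subsetneq I$ of closed intervals. We write
\[
X_0=I\setminus H_0,\qquad g=1_{X_0}\hat g,\qquad \Theta=\sup g.
\]
The open map $T=\hat T|_{X_0}$ has the \emph{transfer operator}
\[
\mcl f(x)=\sum_{\hat Ty=x}g(y)f(y).
\]
\end{defn}

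The operator $\mcl$ is positive, and $|\mcl f|_1\le|f|_1$, where $|\cdot|_1$ is the norm of $L^1(m)$. Let $BV$ be the space of real functions of bounded variation on $I$. Two of them are identified if they agree almost everywhere, or equivalently outside a countable set, and $\var f$ is the least variation of a representative. The norm $\|f\|=\var f+|f|_1$ dominates $\|f\|_\infty$. By Helly's theorem, a bounded sequence in $BV$ has a subsequence that converges in $L^1(m)$ to an element of $BV$.

\subsection{Admissible holes and quasi-invariant measures}

We recall the hypotheses of \cite{LM,BFGM}; in these definitions $\mcl$ acts pointwise. Put
\[
X_n=\bigcap_{j=0}^n\hat T^{-j}X_0,\qquad g_n=\prod_{j=0}^{n-1}g\circ\hat T^j,\qquad D_n=\{\mcl^n1\ne0\},
\]
and assume throughout that $\bigcap_nD_n\neq\emptyset$. The limits
\[
\rho=\lim_{n\to\infty}\inf_{D_n}\frac{\mcl^{n+1}1}{\mcl^n1},\qquad
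\Lambda(J)=\lim_{n\to\infty}\inf_{D_n}\frac{\mcl^n1_J}{\mcl^n1}
\]
exist by monotonicity. An interval $J$ is \emph{good} if $\Lambda(J)>0$, and \emph{bad} otherwise.

Let $\ep>0$. A finite partition of $I$ into intervals is \emph{$\ep$-adequate for $T^n$} if it refines\footnote{The refinement requirement is not written out in \cite{BFGM}; see Example~\ref{ex:reducible}. Theorem~\ref{thm:main} is stated so as to cover their theorem with or without it.} $\bigvee_{j<n}\hat T^{-j}\mcz$, and each element $A$ lies in $X_{n-1}$ or in its complement and satisfies $\var_Ag_n<(1+\ep)\|g_n\|_\infty$. List from left to right the elements that lie in $X_{n-1}$, and take the length of the longest run of consecutive bad ones. Let $\xi_{\ep,n}$ be the minimum of this length over all $\ep$-adequate partitions for $T^n$.

\begin{defn}
The hole $H_0$ is \emph{admissible} if
\[
\limsup_{n\to\infty}(1+\xi_{1,n})^{1/n}\cdot\lim_{n\to\infty}\|g_n\|_\infty^{1/n}<\rho.
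\]
It is \emph{$\ep$-Ulam-admissible} if $\alpha_\ep:=(2+\ep+\xi_{\ep,1})\Theta<\rho$.
\end{defn}

In particular, an $\ep$-Ulam-admissible hole has $2\Theta<\rho$. The existence theorem is quoted from \cite[Theorem~2.6]{BFGM}, with the normalizing constant $\mu(h)$ made explicit.

\begin{thm}[{\cite[Theorem A and Lemma 3.10]{LM}}]\label{thm:LM}
If $H_0$ is admissible, then $0<\rho\le1$, and there are a probability density $h\in BV$, an atom-free probability measure $\mu$ with $\mu(h)>0$, and constants $C_0>0$ and $\kappa\in(0,1)$ such that, for all $f\in BV$ and $n\ge1$,
\begin{gather}
\mcl h=\rho h,\qquad \mu(\mcl f)=\rho\,\mu(f),\label{eq:eigen}\\
\Big\|\rho^{-n}\mcl^nf-\frac{\mu(f)}{\mu(h)}\,h\Big\|_\infty\le C_0\kappa^n\|f\|.\label{eq:mix}
\end{gather}
\end{thm}

Here $h$ is the conditionally invariant density and $\mu$ is the quasi-conformal measure. Having no atoms, $\mu$ is a well-defined positive functional on $BV$.

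\section{Ulam's method for Lasota-Yorke maps with holes}\label{S:results}

\subsection{The Ulam scheme}

For each $k$, partition $I$ into non-degenerate intervals $I_1,\dots,I_k$, the \emph{bins}. Their lengths may differ, but the mesh $\tau_k=\max_jm(I_j)$ must tend to $0$. Let $\pi_kf$ be the step function whose value on each bin is the Lebesgue average of $f$ over that bin. We use the standard properties (see \cite{Li})
\begin{equation}\label{eq:pi}
|\pi_kf|_1\le|f|_1,\qquad \var\pi_kf\le\var f,\qquad |\pi_kf-f|_1\le\tau_k\var f.
\end{equation}
The last two hold because each average lies between two values that $f$ takes on the bin.

Put $\mcl_k=\pi_k\mcl\pi_k$. This is a positive contraction of $L^1(m)$, and $\mcl_k1_{I_i}=\sum_j(P_k)_{ij}1_{I_j}$ with $P_k$ as in \eqref{eq:P}. So the spectral radius $\rho_k$ of $P_k$ is at most $1$. By the Perron-Frobenius theorem \cite{BP}, $\rho_k$ is an eigenvalue with a non-negative left eigenvector $p$ and a non-negative right eigenvector $\psi$. Choose any such vectors, and scale them so that
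\[
h_k=\sum_jp_j1_{I_j}\qquad\text{and}\qquad \mu_k(E)=\sum_j\psi_j\frac{m(E\cap I_j)}{m(I_j)}
\]
are a probability density and a probability measure. Since $\mu_k(I_j)=\psi_j$ and $\mu_k(\pi_kf)=\mu_k(f)$, the eigenvector equations read
\begin{equation}\label{eq:eigenk}
\mcl_kh_k=\rho_kh_k,\qquad \mu_k(\mcl_kf)=\rho_k\,\mu_k(f)\quad\text{for all }f\in L^1(m).
\end{equation}

\begin{rmk}
The formula for $\mu_k$ in \cite{BFGM} has no denominator $m(I_j)$. For equal bins this gives the same probability measure. For unequal bins the denominator is needed for \eqref{eq:eigenk}, which is the property of $\mu_k$ used there. For instance, when there is no hole, $\psi_j=m(I_j)$ is a right eigenvector, and it has to yield Lebesgue measure.
\end{rmk}

\subsection{Statement of the main result}

\begin{thm}\label{thm:main}
Let $\hat T$ be a Lasota-Yorke map with an $\ep$-Ulam-admissible hole $H_0$, and let $\rho$, $h$, $\mu$ be as in Theorem~\ref{thm:LM}. More generally, $H_0$ may be any hole for which the conclusion of Theorem~\ref{thm:LM} holds and $2\Theta<\rho$. Then:
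\begin{enumerate}[(I)]
\item For all large $k$, the eigenvalue $\rho_k$ of $P_k$ is algebraically simple. Moreover $\rho_k\to\rho$, and
\[
|\rho_k-\rho|=O(\tau_k^\eta)\qquad\text{whenever}\qquad 0<\eta<\eta_*:=1-\frac{\log\rho}{\log(2\Theta)}.
\]
\item $h_k\to h$ in $L^1(m)$.
\item $\mu_k(f)\to\mu(f)$ for every $f\in BV$, and hence $\mu_k\to\mu$ in the weak-$*$ topology. For all large $k$, $\supp\mu\subseteq\supp\mu_k$.
\end{enumerate}
\end{thm}

The exponents obtained in \cite{BFGM} are those below $1-\log\rho/\log\alpha_\ep$. Since $2\Theta<\alpha_\ep$, the range in (I) contains them all, and it is strictly larger when $\rho<1$.

The statement in \cite{BFGM} takes for granted that Theorem~\ref{thm:LM} applies to an $\ep$-Ulam-admissible hole. For completeness we verify this in \S\ref{S:adm}. The verification is independent of the convergence proof.

\begin{lem}\label{lem:adm}
Every $\ep$-Ulam-admissible hole is admissible.
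\end{lem}

\section{Examples}\label{S:ex}

The first example illustrates the exponent in (I). The second explains why adequate partitions are required to refine the branches.

\begin{ex}[A $\beta$-shift]
Let $\hat Tx=5.9x\bmod1$ and $H_0=[0.9001,1]$, a system studied numerically in \cite{BFGM}. Here $\Theta=1/5.9$, and $X_0$ consists of five full branches and one further interval. The full branches are good and force $\rho\ge5\Theta$. With $\ep=3/2$ we have $\xi_{\ep,1}\le1$, so $\alpha_\ep\le4.5\,\Theta<\rho$. As $\eta_*\ge1-\log1.18/\log2.95>0.84$, Theorem~\ref{thm:main} gives $|\rho_k-\rho|=O(\tau_k^{0.84})$.
\end{ex}

\begin{ex}[A reducible map]\label{ex:reducible}
Let $\hat T$ have constant slope $512$, map each of $[0,\frac14)$ and $[\frac14,\frac12)$ onto itself with $512$ branches, and equal $512x\bmod 1$ on $[\frac12,1]$. Take $H_0=[\frac34,1]$. Then $\mcl^n1$ equals $4^{-n}$ on $[\frac12,1)$ and increases with $n$ on $[0,\frac12)$, so $\rho=\frac14$. The branches in $[\frac12,\frac34)$ are full, hence good.

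Without the refinement requirement, we could group the branches in $[0,\frac12)$ into $32$ blocks of $32$. The variation of $g$ on a block is at most $64\,\Theta$, even if $g$ is reset to $0$ at branch points. For $\ep=64$ this would give $\alpha_\ep\le98/512<\rho$. Yet $1$ is a multiple eigenvalue of $\mcl$, and also of $P_k$ when $\frac14$ and $\frac12$ are endpoints of bins. So, without the requirement, the conclusion of Theorem~\ref{thm:LM} has to be read as a hypothesis, as it is in the general form of Theorem~\ref{thm:main}.
\end{ex}

\section{Proofs}\label{S:pfs}

In \S\ref{S:aux} and \S\ref{S:main} we assume the conclusion of Theorem~\ref{thm:LM} and $2\Theta<\rho$. Fix $\alpha$ and $\beta$ with
\[
2\Theta<\alpha<\beta<\rho,\qquad \kappa\rho<\beta,
\]
and put $\eta=1-\log\beta/\log\alpha\in(0,1)$, so that $\alpha^\eta=\alpha/\beta$. The letter $C$ stands for constants that do not depend on $k$, $n$ or $f$.

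\subsection{Auxiliary lemmas}\label{S:aux}

The first lemma is the classical computation of \cite{LY,Rychlik}. Versions for open maps, with other constants, appear in \cite[Section~7]{LM} and \cite{GNS}.

\begin{lem}\label{lem:LY}
There is $K>0$ such that, for all $k$ and all $f\in BV$,
\begin{gather}
\max\{\var\mcl f,\ \var\mcl_kf\}\le\alpha\var f+K|f|_1,\label{eq:LY}\\
|(\mcl_k-\mcl)f|_1\le C\tau_k\|f\|.\label{eq:close}
\end{gather}
\end{lem}

\begin{proof}
Let $\delta=\alpha-2\Theta$. On the closure of each branch, $\hat g$ extends to a continuous function of bounded variation. Hence, up to finitely many points, $X_0$ is a finite disjoint union of intervals $A=(a,b)$, each inside a branch and with $\var_Ag\le\delta$. The function $\mcl(1_Af)$ is a monotone reparametrization of $gf|_A$, extended by zero. Therefore
\begin{align*}
\var\mcl(1_Af)&\le\Theta\var_Af+\delta\sup_A|f|+\Theta\big(|f(a+)|+|f(b-)|\big)\\
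&\le\alpha\big(\var_Af+\inf_A|f|\big),
\end{align*}
because $\sup_A|f|\le\var_Af+\inf_A|f|$ and $|f(a+)|+|f(b-)|\le\var_Af+2\inf_A|f|$. Bound $\inf_A|f|$ by the average of $|f|$ on $A$ and sum over $A$. This gives \eqref{eq:LY} for $\mcl$, with $K=\alpha/\min_Am(A)$. The remaining claims follow from \eqref{eq:pi} and the identity $\mcl_k-\mcl=\pi_k\mcl(\pi_k-\mathrm{Id})+(\pi_k-\mathrm{Id})\mcl$.
\end{proof}

Next comes Li's compactness argument, with a constant added to the eigenvalue equation.

\begin{lem}\label{lem:compact}
Suppose that for infinitely many $k$ we are given $f_k\in BV$ with $|f_k|_1=1$, and numbers $r_k\in[\beta,1]$ and $c_k\in\mathbb R$, such that
\[
r_kf_k=\mcl_kf_k+c_k.
\]
Then $\var f_k\le K/(\beta-\alpha)$. Along a subsequence, $r_k\to r$, $c_k\to c$ and $f_k\to f$ in $L^1(m)$, where $f\in BV$ and $rf=\mcl f+c$. If $c=0$, then $r=\rho$ and $f=\pm h$.
\end{lem}

\begin{proof}
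By \eqref{eq:LY}, $\beta\var f_k\le\alpha\var f_k+K$, which is the variation bound. Also $|c_k|\le2$. Helly's theorem now gives the subsequence, and the equation passes to the limit because $|\mcl_kf_k-\mcl f|_1\le C\tau_k\|f_k\|+|f_k-f|_1$.

If $c=0$, then \eqref{eq:mix} gives
\[
\Big|(r/\rho)^nf-\frac{\mu(f)}{\mu(h)}\,h\Big|_1=O(\kappa^n).
\]
Since $|f|_1=1$ and $r/\rho>\kappa$, we cannot have $\mu(f)=0$. So $(r/\rho)^n$ has a finite non-zero limit. Thus $r=\rho$ and $f$ is a multiple of $h$.
\end{proof}

The last lemma shows that the measures $\mu_k$ cannot concentrate on short intervals.

\begin{lem}\label{lem:holder}
If $\rho_k\ge\beta$, then $|\mu_k(f)|\le C\|f\|^{1-\eta}|f|_1^\eta$ for all $f\in BV$.
\end{lem}

\begin{proof}
We may assume $\|f\|=1$. Choose $n\ge0$ with $\alpha^{n+1}<|f|_1\le\alpha^n$. Iterating \eqref{eq:LY} gives
\[
\|\mcl_k^nf\|_\infty\le\|\mcl_k^nf\|\le\alpha^n+\Big(1+\frac K{1-\alpha}\Big)|f|_1\le C\alpha^n.
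\]
By \eqref{eq:eigenk},
\[
|\mu_k(f)|=\rho_k^{-n}|\mu_k(\mcl_k^nf)|\le C(\alpha/\beta)^n=C\alpha^{n\eta}\le C\alpha^{-\eta}|f|_1^\eta.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}\label{S:main}

\emph{Step 1: $\rho_k\ge\beta$ for all large $k$.}
Suppose that $\rho_k<\beta$ for infinitely many $k$. For these $k$, the series $u_k=\sum_{n\ge0}\beta^{-n-1}\mcl_k^n1$ converges in the finite-dimensional space of step functions. Its sum is positive and satisfies $\beta u_k=\mcl_ku_k+1$. Lemma~\ref{lem:compact}, applied to $f_k=u_k/|u_k|_1$ with $r_k=\beta$ and $c_k=1/|u_k|_1$, yields $f\ge0$ and $c\ge0$ with $\beta f=\mcl f+c$. Integrating against $\mu$ and using \eqref{eq:eigen},
\[
0\le c=(\beta-\rho)\mu(f)\le0.
\]
So $c=0$, and the lemma gives $\beta=\rho$, a contradiction.

\medskip
\emph{Step 2: the densities.}
By Step 1, Lemma~\ref{lem:compact} applies along any subsequence with $f_k=h_k$, $r_k=\rho_k$ and $c_k=0$. As $h_k\ge0$, we conclude that $\|h_k\|$ is bounded, that $\rho_k\to\rho$, and that $h_k\to h$ in $L^1(m)$. This proves (II).

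\medskip
\emph{Step 3: the measures.}
Fix $f\in BV$. By Lemma~\ref{lem:LY}, the functions $(\mcl_k-\mcl)f$ are bounded in $BV$ and have $L^1$ norm $O(\tau_k)$. So \eqref{eq:eigenk} and Lemma~\ref{lem:holder} give
\begin{equation}\label{eq:key}
\rho_k\mu_k(f)-\mu_k(\mcl f)=\mu_k\big((\mcl_k-\mcl)f\big)=O(\tau_k^\eta).
\end{equation}
Since $\rho_k\to\rho$, it follows that $\mu_k(f-\rho^{-1}\mcl f)\to0$. Applying this to $\rho^{-j}\mcl^jf$ for $0\le j<n$ and adding, we get $\mu_k(f-\rho^{-n}\mcl^nf)\to0$ for each $n$. By \eqref{eq:mix},
\[
\limsup_{k\to\infty}\Big|\mu_k(f)-\mu(f)\frac{\mu_k(h)}{\mu(h)}\Big|\le C_0\kappa^n\|f\|
\]
for every $n$, so the left side is $0$. The case $f=1$ shows that $\mu_k(h)\to\mu(h)>0$, and then $\mu_k(f)\to\mu(f)$ for all $f\in BV$. Weak-$*$ convergence follows, since polynomials lie in $BV$ and are dense in $C(I)$.

\medskip
\emph{Step 4: the error bound.}
For $f=h$, equation \eqref{eq:key} reads $(\rho_k-\rho)\mu_k(h)=O(\tau_k^\eta)$. Hence $|\rho_k-\rho|=O(\tau_k^\eta)$. Taking $\alpha$ near $2\Theta$ and $\beta$ near $\rho$ brings $\eta$ arbitrarily close to $\eta_*$.

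\medskip
\emph{Step 5: simplicity.}
If the eigenspace of $\mcl_k$ for $\rho_k$ has dimension at least two, it contains a function $f_k$ with $|f_k|_1=1$ and $\int f_k\,dm=0$. This can happen for only finitely many $k$, since otherwise a subsequence would tend to $\pm h$ by Lemma~\ref{lem:compact}. So $h_k$ spans the eigenspace for large $k$. A Jordan block would then give a step function $v$ with $h_k=(\mcl_k-\rho_k)v$, and thus $\mu_k(h_k)=0$ by \eqref{eq:eigenk}. But $\mu_k(h_k-h)\to0$ by Step 2 and Lemma~\ref{lem:holder}, so $\mu_k(h_k)\to\mu(h)>0$. This completes (I).

\medskip
\emph{Step 6: supports.}
Take $k$ so large that $\mu_k(h)>0$, and let $N$ be the union of the bins of zero $\mu_k$-measure. Then
\[
\mu_k(\mcl1_N)=\mu_k(\mcl_k1_N)=\rho_k\mu_k(N)=0,
\]
so $\mcl1_N$ vanishes almost everywhere outside $N$. By positivity of $\mcl$ and induction, so does every $\mcl^n1_N$. Hence, by \eqref{eq:mix},
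\[
0=\lim_{n\to\infty}\mu_k(\rho^{-n}\mcl^n1_N)=\mu(N)\,\frac{\mu_k(h)}{\mu(h)}.
\]
Thus $\mu(N)=0$. The closed set $\supp\mu_k\supseteq I\setminus N$ has full $\mu$-measure, so it contains $\supp\mu$. This completes (III).\qed

\begin{rmk}
For $\varphi\in BV$, Lemma~\ref{lem:holder} gives $\mu_k(\varphi h_k-\varphi h)\to0$, and (III) gives $\mu_k(\varphi h)\to\mu(\varphi h)$. So the measures $h_k\mu_k/\mu_k(h_k)$ converge weak-$*$ to $h\mu/\mu(h)$, the invariant probability measure on the survivor set constructed in \cite{LM}.
\end{rmk}

\subsection{Proof of Lemma~\ref{lem:adm}}\label{S:adm}

Here $\mcl$ acts pointwise. The count below resembles those made for examples in \cite{LM,AFGV}. Choose an $\ep$-adequate partition for $T$ that attains $\xi_{\ep,1}$, and let $\mathcal A$ be the set of its elements that lie in $X_0$. Put $q=\xi_{\ep,1}+2$, so that $q\Theta<\rho$, and put $\gamma=\inf\hat g>0$. An \emph{$n$-cylinder} is a non-empty set $\bigcap_{j<n}\hat T^{-j}A_j$ with all $A_j\in\mathcal A$. The $n$-cylinders are intervals, they partition $X_{n-1}$, and $\hat T^n$ is injective on each.

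\smallskip
\emph{A bad interval $J$ meets at most $q^n$ of the $n$-cylinders.}
The elements of $\mathcal A$ contained in $J$ are bad and consecutive, so $J$ meets at most $q$ elements $A\in\mathcal A$. For each of them, the interval $J'=\hat T(J\cap A)$ is again bad. Indeed, the inequalities $\gamma1_{J'}\le\mcl1_J$ and $\mcl^{n+1}1\le(\sup\mcl1)\,\mcl^n1$, together with $D_{n+1}\subseteq D_n$, give $\gamma\Lambda(J')\le(\sup\mcl1)\Lambda(J)=0$. The claim follows by induction on $n$.

\smallskip
\emph{An interval that is a finite union of bad intervals is bad.}
For bad $J$, the first claim gives $\mcl^n1_J\le(q\Theta)^n$. Fix $b\in(q\Theta,\rho)$. By the definition of $\rho$, there is $n_0$ such that $\mcl^{n+1}1\ge b\,\mcl^n1$ for $n\ge n_0$. Also $\mcl^{n_0}1\ge\gamma^{n_0}$ on $D_{n_0}$, so $\mcl^n1\ge\gamma^{n_0}b^{n-n_0}$ on $D_n$ for $n\ge n_0$. Therefore $\sup_{D_n}\mcl^n1_J/\mcl^n1\to0$, and this property passes to finite unions.

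\smallskip
On an $n$-cylinder, $g_n$ is continuous and the variation of $\log g_n$ is at most $n\var\log\hat g$. Hence the cylinder can be cut into at most $Cn$ intervals, on each of which $g_n$ has variation less than $\|g_n\|_\infty$. Complete these intervals to a $1$-adequate partition for $T^n$ by cutting up $I\setminus X_{n-1}$, where $g_n=0$. Intervals disjoint from $X_{n-1}$ are bad, so by the second claim a run of consecutive bad elements spans a bad interval. By the first claim, the run has at most $Cnq^n$ elements. Thus $\xi_{1,n}\le Cnq^n$. Since $\|g_n\|_\infty\le\Theta^n$ and $q\Theta<\rho$, the hole is admissible.\qed

\end{document}
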